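# Cluster synchronization of networks with normalized Laplacian coupling: when a master stability function exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster master stability function of starlike networks is extended to every cluster pattern of undirected networks that admits one. A pattern is called tame if, after mean-field links and dangling trees are removed, each node with three or more neighbors has all of them in one cluster. For a tame pattern with $q$ clusters of $M$-dimensional maps, transverse stability is reduced to explicit equations of dimension at most $2qM$, whatever the network size $N$. For every other pattern and $M\ge2$, arbitrarily large networks are constructed for which any linear master stability function has dimension proportional to $N$.

**Keywords:** cluster synchronization, master stability function, starlike network, simultaneous block diagonalization

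## 1. Introduction

The subject of this paper is the transverse stability of synchronized clusters in undirected networks of identical maps. We ask when it can be decided by a master stability function (MSF) whose equations do not grow with the number of nodes.

Such a function is known in several special situations. Pecora and Carroll [1] found it for full synchronization. Sorrentino and Ott [2] treated two groups linked only with each other, and Dahms et al. [3] treated directed rings of groups and commuting coupling matrices. Kuptsov and Kuptsova [4] showed that clusters of a starlike network, even with non-additive and nonlinear coupling, are governed by a cluster master stability function (CMSF) of the dimension of one node. For other patterns, the variational equation of each particular network is split using its symmetries [5] or the finest simultaneous block diagonalization [6, 7]. These methods do not say how large the blocks will be. In numerical experiments with random networks the blocks were as large as possible [8], and the significance of this was disputed [9]. To our knowledge it has not been determined which patterns have bounded blocks, or whether large blocks could be replaced by other, smaller equations.

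We answer both questions. A simple condition on the numbers of neighbors divides all patterns into tame and wild ones. Tame patterns have an explicit MSF with at most two copies of the node variables per cluster and at most one parameter per equation (Theorem 1). The CMSF of Ref. [4] is its simplest case. No linear equations can be smaller than the finest blocks by more than a constant factor (Theorem 2). In every wild pattern the blocks can grow linearly with the network size (Theorem 3). Thus, for nodes of dimension two or more, a size-independent MSF exists if and only if the pattern is tame.

## 2. Generic model

We use the model of Ref. [4] on an arbitrary undirected network of $N$ nodes:

$$
x_n^{(m)}(t+1)=f^{(m)}[x_n(t),h_n^{(m)}(t)],\qquad
h_n^{(m)}(t)=\epsilon_m\sum_{n'}\ell_{nn'}\,g^{(m)}[x_{n'}(t)]. \tag{1}
$$

Here $x_n\in\mathbb R^M$, and $f,g$ are smooth. The coupling matrix is $\{\ell_{nn'}\}=P-I$ with $P=K^{-1}A$. The adjacency matrix $A$ is symmetric and nonnegative, and $K$ is the diagonal matrix of its row sums $k_n>0$.

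Let the nodes be divided into clusters $C_1,\dots,C_q$. Denote by $E_i$ the coordinate projection onto $C_i$, and put $P_{ij}=E_iPE_j$. The partition is *balanced* if $\sum_{n'\in C_j}P_{nn'}=Q_{ij}$ is the same for all $n\in C_i$. The manifold $x_n=\xi_i$, $n\in C_i$, is then invariant. The motion on it is that of the reduced network with coupling matrix $Q-I$.

Along a cluster trajectory $\xi_i(t)$ define the $M\times M$ matrices

$$
\Phi_i=\operatorname{diag}\Big\{\epsilon_m\frac{\partial f^{(m)}}{\partial h}\Big\},\qquad
G_i=\frac{\partial g}{\partial x},\qquad
R_i=\frac{\partial f}{\partial x}-\Phi_iG_i ,
$$

evaluated at cluster $i$. We call $\mathcal D(t)=(R_i,\Phi_i,G_i)_{i\le q}$ the *local data*. The Jacobian matrix of (1) is

$$
J(t)=\sum_iE_i\otimes R_i+\sum_{i,j}P_{ij}\otimes\Phi_iG_j. \tag{2}
$$

In the inner product $\sum_nk_nu_nv_n$ the adjoint of $P_{ij}$ is $P_{ji}$. The space $S$ of vectors constant on clusters is invariant under all $E_i$ and $P_{ij}$. Hence so is its orthogonal complement $V=V_1\oplus\dots\oplus V_q$, where $V_i=E_iV$. We write $X_{ij}:V_j\to V_i$ for the restriction of $P_{ij}$. The transverse exponent is

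$$
\lambda_\perp=\limsup_{t\to\infty}\frac1t\ln\big\|J(t-1)\cdots J(0)|_{V\otimes\mathbb R^M}\big\|.
$$

## 3. Cluster patterns and their cores

Let $B=\{b_{ij}\}$ be a matrix of nonnegative integers with symmetrically placed zeros. A network *has the pattern* $(Q,B)$ if it has a balanced partition with matrix $Q$ such that:

* If $b_{ij}\ge1$, each node of $C_i$ has exactly $b_{ij}$ neighbors in $C_j$. We call these links *wired*. Their weights are restricted only by the balance condition.
* If $b_{ij}=0$, the rows of $P_{ij}$ indexed by $C_i$ are identical. We call these links *mean-field*. This covers absent links, uniform all-to-all links, and the links of a one-node cluster such as a hub.

We consider only patterns realized by at least one network. With $c_{ij}=\sqrt{Q_{ij}Q_{ji}}$, two relations hold:

$$
X_{ij}=0\quad\text{if }b_{ij}=0,\qquad\qquad X_{ij}X_{ji}=c_{ij}^2I\quad\text{if }b_{ji}=1. \tag{3}
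$$

In the first case $X_{ij}v$ is constant on $C_i$ and belongs to $V_i$, so it vanishes. In the second case a step from $C_i$ to $C_j$ and back must return to the same node, with total weight $Q_{ij}Q_{ji}$. Thus $b_{ji}=1$ makes $X_{ji}/c_{ij}$ an isometry from $V_i$ into $V_j$.

Call cluster $j$ *pendant* if row $j$ of $B$ has a single nonzero entry $b_{ji}=1$, with $i\ne j$. We then call $i=p(j)$ its *parent*. Delete row and column $j$, and repeat, in any fixed order, until no pendant cluster is left. The remaining clusters and their wired links form the *core*.

**Definition.** A pattern is *tame* if each row of the core matrix has either at most one nonzero entry, or exactly two nonzero entries, both equal to $1$. Otherwise it is *wild*.

Equivalently, a pattern is wild when some core node has three or more core neighbors that do not all lie in one cluster. The terms are borrowed from representation theory, where pairs of projections can be classified but pairs of self-adjoint operators are wild [10].

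## 4. Master stability function for tame patterns

A *block* consists of Euclidean spaces $W_1,\dots,W_q$, some possibly zero, and maps $Y_{ij}:W_j\to W_i$. Its *master equation* is

$$
\eta_i(t+1)=(I\otimes R_i)\,\eta_i(t)+\sum_j(Y_{ij}\otimes\Phi_iG_j)\,\eta_j(t),\qquad \eta_i\in W_i\otimes\mathbb R^M. \tag{4}
$$

By (2), the transverse variational equation is (4) with $W_i=V_i$ and $Y_{ij}=X_{ij}$. We will split it into standard blocks. Spaces and maps not mentioned are zero.

First consider the deleted clusters. Every wired link involving such a cluster joins a child to its parent. For a deleted cluster $j$ put $T_j=X_{j\,p(j)}/c_{j\,p(j)}$. This is an isometry, so

$$
V_j=T_jV_{p(j)}\oplus V_j',\qquad V_j'=\ker X_{p(j)\,j}.
$$

Take a unit vector in $V_j'$ and carry it to all descendants of $j$ by the isometries $T_k$. By (3), the resulting vectors span an invariant block. It has $W_k=\mathbb R$ for $j$ and its descendants, and $Y=c$ in both directions on each link between them. Here and below, $c$ is the constant $c_{ik}$ of the link in question. This block has no parameter and occurs $|C_j|-|C_{p(j)}|$ times.

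In the orthogonal complement of these blocks, each deleted cluster carries an isometric copy of its parent's space. Hence any splitting of the core extends to the deleted clusters by

$$
W_k=W_{p(k)},\qquad Y_{k\,p(k)}=Y_{p(k)\,k}=cI. \tag{5}
$$

It remains to split the core. By tameness, each of its connected components is a single cluster, a chain of clusters, or a ring of at least three clusters. A node of a ring, or of the interior of a chain, has one neighbor in each adjacent cluster. An end $e$ of a chain, adjacent to cluster $k$, is of one of two kinds. It is *branching* if $b_{ee}=0$ and $b_{ek}\ge2$, and *reflecting* if $b_{ee}=b_{ek}=1$. There are four cases.

**(a) A single cluster $i$.** Diagonalizing $X_{ii}$ gives blocks $W_i=\mathbb R$, $Y_{ii}=\theta$, where $\theta$ is an eigenvalue of $X_{ii}$.

**(b) Two clusters $i,j$, both branching.** The singular value decomposition of $X_{ij}$ gives blocks $W_i=W_j=\mathbb R$, $Y_{ij}=Y_{ji}=\theta$. The kernels give one-dimensional blocks with $Y=0$.

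**(c) Any other chain.** Between adjacent non-branching clusters, the maps $X/c$ in the two directions are mutually inverse isometries. Use them to identify the spaces of all non-branching clusters with one space $H$.

Each end $e$ now defines an orthogonal projection $\Pi_e$ in $H$. At a branching end, $X_{ke}/c$ identifies $V_e$ with a subspace of $H$, and $\Pi_e$ projects onto it. At a reflecting end, $X_{ee}/Q_{ee}$ is a self-adjoint involution by (3), and we write it as $2\Pi_e-I$.

By the two-subspace theorem [11], $H$ is an orthogonal sum of lines and planes invariant under both projections. On a line, each projection is $0$ or $1$. On a plane, they project onto $(1,0)$ and $(\cos\theta,\sin\theta)$ in a suitable orthonormal basis. Each such line or plane $H_0$ gives the following block:

* At non-branching clusters $W_k=H_0$, with $Y=cI$ between adjacent ones.
* At a branching end $W_e=\Pi_eH_0$, the map $Y_{ke}$ is $c$ times the inclusion, and $Y_{ek}=c\,\Pi_e$.
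* At a reflecting end $Y_{ee}=Q_{ee}(2\Pi_e-I)$.

**(d) A ring.** Identify the spaces along all links but one. The last link acts as $cO$ in one direction and $cO^{\mathrm T}$ in the other, with $O$ orthogonal. Its normal form gives blocks with $W_k=\mathbb R$ and $O=\pm1$, and blocks with $W_k=\mathbb R^2$ and $O$ a rotation through an angle $\theta$.

All these splittings are orthogonal and independent of time. We have proved the following.

**Theorem 1.** *For a tame pattern there is a list of blocks, depending only on $(Q,B)$, with $\dim W_i\le2$ for all $i$. It consists of finitely many fixed blocks and one family with a real parameter $\theta$ for each component of the core. For every network with this pattern and every cluster trajectory, the transverse variational equation is an orthogonal sum of master equations (4) from the list. In particular, $\lambda_\perp$ is the largest exponent of the equations that occur, and each has dimension at most $2qM$.*

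The proof used only relations (3). The theorem therefore remains true if nodes have arbitrary, unequal numbers of neighbors wherever $b_{ij}\ge2$. Since the splitting holds along every trajectory, it also gives the transverse exponents of all invariant measures, which enter the nonlinear stability criteria of Ref. [12].

## 5. Minimal dimension of a master stability function

To show that an MSF does not exist, we must allow for equations that are not obtained by block diagonalization.

**Definition.** An *MSF of dimension $D$* for a given partitioned network is a family of equations

$$
y(t+1)=\Psi_\theta[\mathcal D(t)]\,y(t), \tag{6}
$$

where each $\Psi_\theta$ is a function of the local data with values in the complex square matrices of some fixed size not exceeding $D$. For all $f,g,\epsilon_m$ and every periodic cluster trajectory we require:

* If $\lambda_\perp<0$, none of the equations has a positive Lyapunov exponent.
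* If $\lambda_\perp>0$, at least one of them has a positive Lyapunov exponent.

The family may be infinite and may depend on the network in any way. The functions $\Psi_\theta$ need not be continuous, and only the sign of $\lambda_\perp$ has to be predicted.

Let $\mathcal A$ be the real algebra generated by the $E_i$ and the wired matrices $P_{ij}$. It is closed under adjoints, so $S$ and $V$ are orthogonal sums of irreducible invariant subspaces. Let $d$ be the largest dimension of such a subspace in $V$. This is the size of the largest transverse block in the finest simultaneous block diagonalization. Equations (4) for these subspaces form an MSF of dimension $Md$. We now derive a lower bound for $M\ge2$.

### 5.1 Realization of local data

Any periodic sequence of local data, with diagonal $\Phi_i$, occurs along a periodic cluster trajectory of some system (1).

To see this, choose distinct points $\xi_i(t)$ for all $i$ and all $t$ in one period. Put $\epsilon_m=1$ and $f^{(m)}=\alpha^{(m)}(x)+h\,\beta^{(m)}(x)$. By Hermite interpolation there are polynomials such that at each $\xi_i(t)$

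$$
g=0,\quad \frac{\partial g}{\partial x}=G_i,\quad \alpha=\xi_i(t+1),\quad \frac{\partial\alpha}{\partial x}=R_i+\Phi_iG_i,\quad \beta^{(m)}=(\Phi_i)_{mm}.
$$

Then $h=0$ on the trajectory, and the local data are as prescribed. Countably many sequences can even be realized in a single analytic system: place all the points at distinct integers on one axis and interpolate by entire functions.

### 5.2 Realization of elements of the algebra

Call a matrix *realizable* if it is a finite product of matrices (2) with arbitrary local data. Call a product $P_{i_0i_1}P_{i_1i_2}\cdots P_{i_{l-1}i_l}$ of wired matrices *mixed* if its indices are not all equal. Mixed products span a two-sided ideal $\mathcal A_+$. The quotient $\mathcal A/\mathcal A_+$ is commutative, being generated by the $E_i$ and $P_{ii}$.

We show that $Z\otimes e_{11}$ is realizable for every $Z\in\mathcal A_+$, where $e_{ab}$ are the $M\times M$ matrix units. The method is the register construction of Ben-Or and Cleve [13].

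A *register* is a pair $(i,a)$ with $a\in\{1,2\}$. For distinct registers $r=(i,a)$ and $s=(j,b)$, and for $Z=E_iZE_j$, put

$$
T_{rs}(Z)=I+Z\otimes e_{ab}.
$$

For real $\gamma$, the matrix $T_{rs}(\gamma P_{ij})$ is of the form (2). Indeed, take all $R_k=I$, $\Phi_i=\gamma e_{aa}$, $G_j=e_{ab}$, and the other $\Phi_k,G_k$ zero. For three distinct registers $r,s,s'$, direct multiplication gives

$$
T_{rs}(Z)\,T_{ss'}(Z')\,T_{rs}(-Z)\,T_{ss'}(-Z')=T_{rs'}(ZZ'). \tag{7}
$$

We claim that $T_{rs'}(\gamma Z)$ is realizable for every mixed product $Z$ and any two distinct registers $r,s'$ at its end clusters. The proof is by induction on the length $l$, the case $l=1$ being done.

* If $i_0=i_l$, cut the product at an index different from $i_0$. Both parts are mixed.
* If $i_0\ne i_l$, cut off the first factor, unless $i_1=\dots=i_l$, in which case cut off the last one. One part is a single factor and the other is mixed.

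In both cases the cluster at the cut contains at most one of $r,s'$. It therefore has a free register $s$, and (7) proves the claim.

Now write $Z\in\mathcal A_+$ as a linear combination of mixed products. Multiplying the corresponding matrices $T_{(i_0,2),(i_l,1)}$ gives $I+Z\otimes e_{21}$. Finally,

$$
(I\otimes e_{12})(I+Z\otimes e_{21})(I\otimes e_{11})=Z\otimes e_{11},
$$

and the two outer factors are of the form (2) with all $\Phi_i=0$.

### 5.3 The lower bound

By the Wedderburn and Frobenius theorems [14], $\mathcal A$ is a direct sum of full matrix algebras over the real numbers, the complex numbers or the quaternions. A summand of $\kappa\times\kappa$ matrices has irreducible modules of real dimension $\kappa$, $2\kappa$ or $4\kappa$.

Suppose that $d>4q$. Then there is a summand with $\kappa\ge d/4>q$. It annihilates $S$, because $\dim S=q$. It lies in $\mathcal A_+$, because it is simple and noncommutative. Let $F_{\mu\nu}$ be its matrix units, and put

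$$
Z_1=\sum_{\mu=1}^{\kappa-1}F_{\mu+1,\mu},\qquad Z_2=2F_{1\kappa},\qquad Z_3=Z_1^{\kappa-1}Z_2=2F_{\kappa\kappa}.
$$

Fix sequences of local data realizing $Z_1\otimes e_{11}$ and $Z_2\otimes e_{11}$. By Sec. 5.1, every concatenation of these two sequences occurs along a periodic cluster trajectory. All these trajectories are superstable in the reduced network.

The trajectory corresponding to $Z_3$ has a transverse multiplier $2$, so it is unstable. For $0\le a\le\kappa-2$ and $b\ge1$, the trajectory corresponding to

$$
Z_1^aZ_2Z_3^b=2^{b+1}F_{a+1,\kappa} \tag{8}
$$

has a nilpotent monodromy matrix, so it is stable.

Assume that there is an MSF of dimension $D\le\kappa-1$, and take any one of its equations. Let $\Gamma_1,\Gamma_2$ be the products of $\Psi_\theta$ along the two sequences, and put $\Gamma_3=\Gamma_1^{\kappa-1}\Gamma_2$. Since the trajectories (8) are stable, each $\Gamma_1^a\Gamma_2\Gamma_3^b$ has spectral radius at most $1$. Its trace is therefore at most $D$ in modulus.

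By the Cayley–Hamilton theorem, $\Gamma_1^{\kappa-1}=\sum_{a=0}^{D-1}\gamma_a\Gamma_1^a$ for some numbers $\gamma_a$. Hence, for all $b\ge1$,

$$
|\operatorname{tr}\Gamma_3^{\,b+1}|=\Big|\sum_{a=0}^{D-1}\gamma_a\operatorname{tr}\big(\Gamma_1^a\Gamma_2\Gamma_3^b\big)\Big|\le D\sum_a|\gamma_a| .
$$

The series $\sum_bz^b\operatorname{tr}\Gamma_3^b$ thus converges for $|z|<1$. Its sum has a pole at the reciprocal of each nonzero eigenvalue of $\Gamma_3$, so $\Gamma_3$ has spectral radius at most $1$. No equation of the family detects the instability of the trajectory $Z_3$, which is a contradiction. Thus $D\ge\kappa$.

**Theorem 2.** *A network whose largest irreducible transverse block has size $d$ has an MSF of dimension $Md$. If $M\ge2$ and $d>4q$, every MSF for it has dimension at least $d/4$.*

## 6. Transverse blocks for wild patterns

It remains to show that $d$ is unbounded in a wild pattern. Join clusters $i$ and $j$ when $b_{ij}>0$, and consider a connected component that contains a row violating tameness. Deleting pendant clusters preserves connectedness. Every row of the core of this component therefore has sum at least $2$.

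### 6.1 Networks with a given pattern

A *$B$-graph* is a finite simple graph on the clusters of this component in which each node of $C_i$ has $b_{ij}$ neighbors in $C_j$. Since the pattern is realized, there are cluster sizes with $|C_i|b_{ij}=|C_j|b_{ji}$. After multiplying them by a large even number, the required regular and biregular graphs exist. Covers of $B$-graphs are again $B$-graphs. Free groups are residually finite, so there are connected $B$-graphs of arbitrarily large girth.

Any $B$-graph gives a network with pattern $(Q,B)$, as follows. Take fixed graphs of the same kind for the other components. Take $\pi_i>0$ with $\pi_iQ_{ij}=\pi_jQ_{ji}$, for instance $\pi_i=\sum_{n\in C_i}k_n$ in a network realizing the pattern. Give each wired link between $C_i$ and $C_j$ the weight $\pi_iQ_{ij}/(|C_i|b_{ij})$. When $b_{ij}=0$, give every pair in $C_i\times C_j$ the weight $\pi_iQ_{ij}/(|C_i||C_j|)$.

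These weights are symmetric, and the nonzero entries of a wired $P_{ij}$ all equal $Q_{ij}/b_{ij}$. Below, walks and distances refer to wired links only.

### 6.2 A polynomial that detects large blocks

In the core of a $B$-graph, wildness provides a node $v\in C_j$ with three distinct neighbors $u\in C_i$, $w$ and $w'$, where $w$ and $w'$ lie in different clusters.

Every core node has at least two core neighbors. The non-backtracking random walk on directed core edges is therefore defined and doubly stochastic, so it has no transient states. Hence there are two non-backtracking walks from $v$ to $v$ that both end with the step $uv$, and begin with $vw$ and $vw'$ respectively. They can be concatenated in any order without backtracking. By repeating them we make their lengths equal. (Two such cycles are also the source of exponential growth in Ufnarovskii's criterion [15].)

Let $U_1,U_2$ be the products of the matrices $P_{kk'}$ along the cluster sequences of these two walks. For a positive integer $p$, form the standard polynomial (cf. [16])

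$$
\Sigma_p=\sum_{\sigma}\operatorname{sgn}(\sigma)\,O_{\sigma(1)}\cdots O_{\sigma(p)},\qquad O_r=U_1^rU_2^{p-r}, \tag{9}
$$

where $\sigma$ runs over all permutations of $1,\dots,p$. Its terms correspond to distinct cluster sequences, all of the same length $l$. We call the sequence of the identity permutation *leading*.

The leading sequence can be followed without backtracking from any node of $C_j$ in any $B$-graph, also after a first step from $C_i$. The reason is that a return $k,k',k$ can be made without backtracking exactly when $b_{k'k}\ge2$, which depends only on $B$.

The polynomial has two properties.

**(I)** It vanishes on any real or complex invariant space whose dimension is less than $\sqrt p$. Indeed, it is alternating in $p$ matrices, and these are then linearly dependent.

**(II)** Suppose that a walk from $v$ to $z$ follows the leading sequence and is the only walk of length $l$ between these nodes. Then $(\Sigma_p)_{vz}\ne0$, since only one term of (9) contributes.

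If the ball of radius $l$ around some node of $C_j$ is a tree, then (II) applies, whatever the weights. By (I), some irreducible subspace then has dimension at least $\sqrt p$. For $p>q^2$ this subspace is transverse.

### 6.3 Blocks of linear size

We now make $\Sigma_p$ nonzero but of bounded rank.

Take a connected $B$-graph $\mathcal G_0$ with a core edge $u_0v_0$, where $u_0\in C_i$ and $v_0\in C_j$. We may assume that this edge lies on a cycle. If it is a bridge, both of its sides contain cycles, and we pass to a double cover that is connected over each side. Let $N_0$ be the number of nodes of $\mathcal G_0$, and fix $p=N_0^2+1$, which also fixes $l$.

Take a connected $B$-graph $\mathcal G_1$ of girth greater than $2l+1$. Choose in it a non-backtracking walk $u_1,v_1,\dots,z$ with $u_1\in C_i$, whose part from $v_1$ to $z$ follows the leading sequence.

Form a connected chain from $\nu$ copies of $\mathcal G_0$ with the edge $u_0v_0$ deleted, joining $v_0$ of each copy to $u_0$ of the next. Delete $u_1v_1$ from $\mathcal G_1$. Join $v_1$ to $u_0$ of the first copy, and $u_1$ to $v_0$ of the last copy. The result is a connected $B$-graph, and the corresponding network has $N=\nu N_0+\mathrm{const}$ nodes.

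*The rank of $\Sigma_p$ is bounded.* If the chain were closed on itself, it would be a cyclic cover of $\mathcal G_0$. The Fourier transform along the ring would split all $P_{kk'}$ into blocks of size $N_0$, so $\Sigma_p$ would vanish by (I). A row of $\Sigma_p$ depends only on the walks of length $l$ from its node. In our graph, the rows of all copies except the first $l$ and the last $l$ are therefore zero. Hence

$$
\operatorname{rank}\Sigma_p\le\rho=|\mathcal G_1|+2lN_0 ,
$$

and $\rho$ does not depend on $\nu$.

*Its range generates a large subspace.* Let $\varphi$ be column $z$ of $\Sigma_p$. By the girth condition, in $\mathcal G_1$ without the edge $u_1v_1$ the node $z$ is at distance $l$ from $v_1$ and farther than $l$ from $u_1$. So $\varphi$ is supported in $\mathcal G_1$, and $\varphi(v_1)\ne0$ by (II).

Let $w_0=v_1,w_1,w_2,\dots$ be a shortest path from $v_1$ through the chain to its last copy. Take $1\le r\le\nu/2$, so that $w_r$ lies in one of the first $r$ copies, and consider a walk from $\mathcal G_1$ to $w_r$.

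* If its last entry into the chain is from $u_1$, its length is at least $\nu-r+1>r$.
* If its last entry is from $v_1$, its length is at least $r$, with equality only if it starts at $v_1$.

Let $P_\circ\in\mathcal A$ be the sum of the wired matrices. Its entries are nonnegative, so

$$
(P_\circ^{\,r'}\varphi)(w_r)=0\quad\text{for }r'<r,\qquad (P_\circ^{\,r}\varphi)(w_r)\ne0 .
$$

The vectors $P_\circ^{\,r}\varphi$ with $0\le r\le\nu/2$ are thus linearly independent.

Now split $S$ and $V$ into irreducible subspaces. The matrix $\Sigma_p$ is nonzero on at most $\rho$ of them. Their sum is invariant and contains $\varphi$, so its dimension exceeds $\nu/2$. One of them has dimension greater than $\nu/(2\rho)$, and for large $\nu$ it lies in $V$. Thus $d$ grows linearly with $N$.

Combining this and Sec. 6.2 with Theorems 1 and 2, we obtain the main result.

**Theorem 3.** *Let $M\ge2$. The networks with a given pattern have MSFs of bounded dimension if and only if the pattern is tame. For a wild pattern, moreover:*

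1. *There are a constant $\gamma>0$ and networks with this pattern and arbitrarily large $N$ for which every MSF has dimension at least $\gamma N$.*
2. *For every $D$ there is a radius $r$ with the following property. If the ball of radius $r$ around some node of a wild component is a tree, the network has no MSF of dimension $D$.*

For the second statement take $p>16\max(q,D)^2$ and $r=l+q$, since each node of the component is within distance $q$ of $C_j$. The theorem also shows that tameness does not depend on the order in which pendant clusters are deleted.

## 7. Examples

### 7.1 Starlike networks

Take a weighted star with the hub as one cluster and any partition of the subordinate nodes. All links are mean-field, so $B=0$. Case (a) with $\theta=0$ gives $\eta(t+1)=R_i\eta(t)$, repeated $|C_i|-1$ times. This is the CMSF of Ref. [4].

One cluster with arbitrary wiring is also case (a), and gives the MSF of Ref. [1]. Two clusters wired only to each other are case (b), as in Ref. [2].

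### 7.2 Linked stars of Hénon maps

Let the hubs of many stars form $C_1$ and be wired with each other. Let their subordinate nodes form $C_2$. Then

$$
B=\begin{pmatrix}b&k\\1&0\end{pmatrix},\qquad b\ge1,\quad k\ge2 .
$$

Cluster $2$ is pendant, so the pattern is tame.

For Hénon nodes, $f^{(1)}=\alpha-(x^{(1)}+h)^2+x^{(2)}$, $f^{(2)}=\beta x^{(1)}$, $g^{(1)}=x^{(1)}$ and $\epsilon_1=\epsilon$. Put $y_i=\xi_i^{(1)}+h_i^{(1)}$ and $c=\sqrt{Q_{12}}$. After eliminating the second variable, case (a) and Eq. (5) give

$$
\begin{aligned}
\eta_1(t+1)&=-2y_1(t)\,[(1-\epsilon+\epsilon\theta)\,\eta_1(t)+\epsilon c\,\eta_2(t)]+\beta\eta_1(t-1),\\
\eta_2(t+1)&=-2y_2(t)\,[(1-\epsilon)\,\eta_2(t)+\epsilon c\,\eta_1(t)]+\beta\eta_2(t-1).
\end{aligned}
$$

Here $\theta$ runs over the eigenvalues of $X_{11}$. The only other block is the second equation with $\eta_1=0$, which is the CMSF of a single star.

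If each subordinate node receives one additional link inside $C_2$, then $b_{22}=1$. Nothing is pendant any more, and the first row makes the pattern wild.

### 7.3 Networks with relay nodes

Place a relay node on every link of a bipartite network, so that

$$
B=\begin{pmatrix}0&b&0\\1&0&1\\0&b'&0\end{pmatrix},\qquad b,b'\ge2 .
$$

This is case (c). Besides the fixed blocks, there is one family with $W_1=W_3=\mathbb R$, $W_2=\mathbb R^2$ and

$$
Y_{21}=c_{12}(1,0)^{\mathrm T},\qquad Y_{23}=c_{23}(\cos\theta,\sin\theta)^{\mathrm T}.
$$

The numbers $\cos\theta$ are the singular values of $X_{12}X_{23}/(c_{12}c_{23})$ lying strictly between $0$ and $1$. The pattern stays tame for longer relay chains and with trees attached to any cluster.

### 7.4 Two-layer networks

Two layers joined node to node have

$$
B=\begin{pmatrix}b&1\\1&b'\end{pmatrix},
$$

which is wild for $b\ge2$. Particular networks with this pattern do have an MSF, for instance those with identical layers [3]. Theorem 3 shows that an extra assumption of this kind cannot be dropped. Its second statement applies to any locally tree-like sequence of networks with this pattern, such as independently wired random regular layers.

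## 8. Conclusion

The cluster master stability function of starlike networks extends to all tame patterns, with at most one parameter per equation. For nodes of dimension at least two it extends to no other pattern. The worst-case dimension of an MSF is either at most $2qM$ or proportional to $N$, and the two cases are distinguished by inspecting $B$.

The results concern linear transverse stability and MSFs valid for all node maps, so a special node map may allow a further reduction. For scalar nodes, Theorem 1 and the growth of the irreducible blocks remain valid, but we have not proved the lower bound of Theorem 2. For random networks with a wild pattern, our argument shows that the blocks are unbounded. It does not establish the complete irreducibility observed in Ref. [8].
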